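# A short proof that graphs with no $\mathcal K_8^{-4}$ minor are 7-colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafferty and Song proved that every graph with no minor on 8 vertices and 24 edges is 7-colorable. We give a short proof whose only outside ingredient is Menger's theorem. The main step is a new density theorem: every 4-connected graph of average degree at least 8 has such a minor.

## 1. Introduction

Graphs are finite and simple. Let $\mathcal K_8^{-4}$ be the family of graphs obtained from $K_8$ by deleting four edges. Thus a graph has a $\mathcal K_8^{-4}$ minor exactly when it has a minor with 8 vertices and at least 24 edges. We reprove the following relaxation of Hadwiger's conjecture.

**Theorem 1** (Lafferty and Song [7]). *Every graph with no $\mathcal K_8^{-4}$ minor is 7-colorable.*

### Previous work

The only earlier proof I know is the original one. It first shows that $4.5n-12$ edges force a $\mathcal K_8^{-4}$ minor in a graph on $n\ge 8$ vertices. This takes fifteen claims and an analysis of the 8-vertex graphs of minimum degree at least four. It follows that a minimal counterexample to Theorem 1 has many vertices of degree eight. A second case analysis excludes these vertices, using:

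- Mader's theorem on the 7-connectivity of contraction-critical graphs;
- Mader's theorem on rooted $K_4$ minors;
- the generalized Kempe chains of Rolek and Song;
- a lemma of Rolek, Song and Thomas on 8-vertex graphs of independence number two;
- the theorem of Kawarabayashi and Toft on three 5-cliques in a 7-connected graph.

For seven-vertex minors, density theorems with connectivity hypotheses have since given 6-colorability when the excluded minor is $K_7$ minus two adjacent edges [9], minus two independent edges [3], or minus one edge [4, 6]. We do not use these theorems.

### What is new

**Theorem 2.** *Every 4-connected graph with $n$ vertices and at least $4n$ edges has a $\mathcal K_8^{-4}$ minor.*

A minimal counterexample to Theorem 1 is 4-connected and has minimum degree at least eight, for elementary reasons. So lowering the coefficient from $4.5$ to $4$ removes the entire second part of the original proof, together with all five tools above. It also shortens the density argument, since we only need to examine neighborhoods of at most seven vertices. Theorem 2 does not subsume the edge bound of [7], which has no connectivity hypothesis.

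### Sources of ideas

The coloring reductions in Section 2 go back to Dirac [1]. Contracting edges that lie in few triangles and then examining a vertex of small degree is Mader's method [8]. It is also used in [7], as is the linking of two 6-cliques in our last step.

Our induction hypothesis uses Dvořák's notion of a 4-light rooted graph [2], which is in the spirit of Thomas and Wollan [10]. Reductions like Lemma 5 appear in [3]. Lemma 7(ii) is a variant of a lemma of Norin and Totschnig [9], which strengthens one of Jørgensen [5]. We prove everything that we use.

### Notation

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. The *neighbors* of a vertex set $X$ are the vertices outside $X$ adjacent to some vertex of $X$. They form the set $N(X)$. We write $N[v]=N(v)\cup\{v\}$, and we identify components with their vertex sets.

## 2. Theorem 2 implies Theorem 1

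Let $G$ be a minor-minimal counterexample to Theorem 1. Then $G$ is connected, and every proper minor of $G$ is 7-colorable.

Clearly $G$ has no vertex of degree at most six. Suppose that $v$ has degree seven. Since $G$ contains no $K_8$, the vertex $v$ has nonadjacent neighbors $x,y$. Contract $vx$ and $vy$ and color the result. This gives a 7-coloring of $G-v$ in which $x$ and $y$ have the same color, and the coloring extends to $v$, a contradiction. Hence $G$ has minimum degree at least eight, and $e(G)\ge4|G|$.

By Theorem 2, a smallest separating set $S$ of $G$ has at most three vertices. Every component of $G-S$ has neighborhood $S$. Write $G=G_1\cup G_2$, where $G_1,G_2$ are proper induced subgraphs meeting exactly in $S$. Let $J$ be a largest independent subset of $S$. As $|S|\le3$, the set $S\setminus J$ is a clique, possibly empty.

Contract $J$ together with a component of $G_2-S$ to a single vertex, and color the result. This gives a 7-coloring of $G_1$ in which $J$ has one color and the vertices of $S\setminus J$ have distinct other colors. By symmetry, $G_2$ has such a coloring too. After permuting colors, the two colorings agree on $S$. So $G$ is 7-colorable, a contradiction. ∎

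## 3. A rooted form of Theorem 2

Put
$$f(G)=e(G)-4|G|+8 .$$
Note that $f(K_4)=-2$. A vertex set $X$ is **heavy** if more than $4|X|$ edges have an end in $X$, or equivalently, if $f(G-X)<f(G)$. Since $\binom k2+3k\le4k$ for $k\le3$,

$$\text{a heavy set with at most three neighbors has at least four vertices.}\tag{1}$$

A **rooted graph** is a graph $G$ with a set $Z$ of four vertices, called its *roots*. The other vertices are *inner*. They form the set $I(G)$, whose subsets are called *inner sets*. A rooted graph is

- **light** if every heavy inner set has at least four neighbors;
- **sound** if every inner set with at least two vertices has at least four neighbors.

By (1), every sound rooted graph is light.

A **rooted minor** is obtained by deleting edges, deleting inner vertices, and contracting edges that have an inner end. A contracted edge becomes a root if one of its ends was a root.

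Let $G^+$ be obtained from $G$ by adding a vertex $w$ adjacent to the four roots. Then $f(G^+)=f(G)$. If $H$ is a rooted minor of $G$, then $H^+$ is a minor of $G^+$.

**Theorem 3.** *If $G$ is a light rooted graph with $f(G)\ge0$, then $G^+$ has a $\mathcal K_8^{-4}$ minor.*

*Proof that Theorem 3 implies Theorem 2.* Let $G$ be 4-connected, with $n$ vertices and at least $4n$ edges. In particular $n\geq 9$.

Suppose that $G$ has a separating set $S$ of size four. Write $G=G_1\cup G_2$, where $G_1,G_2$ are proper induced subgraphs meeting exactly in $S$. Then
$$f(G_1)+f(G_2)\ge e(G)-4(n+4)+16\ge0,$$
so we may assume that $f(G_1)\ge0$. Rooted at $S$, the graph $G_1$ is sound. Contracting a component of $G_2-S$ shows that $G_1^+$ is a minor of $G$. Apply Theorem 3 to $G_1$.

Otherwise $G$ is 5-connected. Let $v$ be a vertex of minimum degree. Then $e(G-v)\ge(1-2/n)e(G)\ge4n-8$, so $f(G-v)\ge0$. Root $G-v$ at four neighbors of $v$. It is 4-connected and hence sound, and $(G-v)^+$ is a subgraph of $G$. Apply Theorem 3 to $G-v$. ∎

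## 4. Four lemmas

**Lemma 4.** *Let $G$ be sound, and let $Y$ be an inner set with at least four neighbors. Then $G-Y$ has four disjoint paths from $Z$ to $N(Y)$, each meeting $N(Y)$ only in its last vertex.*

*Proof.* The set $Q=Y\cup N(Y)$ has at least five vertices. Suppose that a set $T$ of at most three vertices meets every path from $Z$ to $Q$. Then the components of $G-T$ that meet $Q$ together form an inner set with at least two vertices and at most three neighbors. This contradicts soundness. So Menger's theorem gives four disjoint paths from $Z$ to $Q$. Stop each at its first vertex in $Q$. This vertex lies in $N(Y)$, as $Y$ contains no root. ∎

A **lobe** is an inner set $Y\ne I(G)$ with exactly four neighbors. For a lobe $Y$, let $G_Y$ be the graph $G[Y\cup N(Y)]$, rooted at $N(Y)$. It has fewer vertices than $G$. If $G$ is sound, then so is $G_Y$, and contracting the paths of Lemma 4 shows that $G_Y$ is a rooted minor of $G$.

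**Lemma 5.** *Every light rooted graph $G$ has a sound rooted minor $H$ with $f(H)\ge f(G)$.*

*Proof.* To *remove* an inner set $X$ is to delete it and make $N(X)$ a clique. Call a nonempty inner set $X$ *removable* if $|N(X)|\le3$ and its removal can be achieved by deleting vertices of $X$ or contracting them into $N(X)$.

We first show that a rooted graph which is not sound has a removable set. If some nonempty inner set has at most two neighbors, then any of its components is removable. Otherwise, take an inner set $X$ with $|X|\ge2$ and $|N(X)|=3$, and let $L$ be the subgraph induced by $X\cup N(X)$. Every vertex of $X$ has degree at least three. A forest with two such vertices has at least four leaves, so $L$ contains a cycle.

There are three disjoint paths in $L$ from $N(X)$ to this cycle. Indeed, if a set $T$ of at most two vertices met all such paths, then a component of $L-T$ meeting the cycle would be an inner set with at most two neighbors. The three paths and the cycle contract to a triangle on $N(X)$, so $X$ is removable.

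Starting from $G$, repeatedly remove removable sets until a sound rooted minor $H$ is reached. Let $R$ be the set of vertices removed so far. The following holds throughout:

> For each component $K$ of $G[R]$, the set $N_G(K)$ is a clique of size at most three in the current graph.

To see this, suppose that $X$ is removed from the current graph $G'$. A component of $G[R]$ with no neighbor in $X$ is unaffected. Every other component has as its neighborhood a clique of $G'$ that meets $X$, and this clique lies in $X\cup N_{G'}(X)$. So each new component of $G[R\cup X]$ has its neighborhood in $N_{G'}(X)$, which becomes a clique.

Since $G$ is light, no component of the final $G[R]$ is heavy in $G$. Hence $R$ is not heavy, and $f(H)\ge f(G-R)\ge f(G)$. ∎

For $t\in\{-1,0\}$, call a rooted graph **$t$-minimal** if it is light with $f\ge t$, and no proper rooted minor has both properties. By Lemma 5, every $t$-minimal rooted graph is sound.

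**Lemma 6.** *Let $G$ be $t$-minimal, and suppose that $N(Y)$ is independent for every heavy lobe $Y$. Then:*

(a) *every edge with an inner end lies in at least four triangles;*

(b) *$G$ has minimum degree at least five;*

(c) *$\sum_{v\in I(G)}(8-d(v))\ge4$.*

*Proof.* (a) Suppose that such an edge $uv$ lies in at most three triangles. Then $f(G/uv)\ge f(G)$. By minimality, $G/uv$ has a heavy inner set $Y$ with at most three neighbors, and $|Y|\ge4$ by (1). The contracted vertex is not in $Y$, since replacing it by $u$ and $v$ would contradict the soundness of $G$. So $Y$ is also a heavy inner set of $G$, where it has at least four neighbors. It therefore has exactly four, including $u$ and $v$. Since $u$ or $v$ is inner, $Y\ne I(G)$. Thus $Y$ is a heavy lobe with an edge in its neighborhood, a contradiction.

(b) As $f(G[Z])\le-2<f(G)$, the set $I(G)$ is heavy. By lightness, every root has an inner neighbor. By minimality, no inner vertex is isolated. Now apply (a).

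(c) Let $xy$ be an edge with an inner end. We claim that $G-xy$ is sound. Otherwise some inner set $X$ has at most three neighbors in $G-xy$, but more in $G$. Then, say, $x\in X$ and $y\notin X\cup N_{G-xy}(X)$. All common neighbors of $x$ and $y$ now lie in $N_{G-xy}(X)$, contrary to (a).

By minimality, $f(G-xy)<t$, so $f(G)=t\le0$. Therefore
$$\sum_{v\in V(G)}(8-d(v))=16-2f(G)\ge16 .$$
By (b), the four roots contribute at most 12 to this sum. ∎

A rooted graph **has twins** if some rooted minor of it has two adjacent inner vertices, each adjacent to all four roots. This property does not depend on the edges between roots.

**Lemma 7.** *A rooted graph $G$ has twins in each of the following cases:*

(i) *$G$ is sound and has an inner vertex $v$ with $5\le d(v)\le7$ such that every edge at $v$ lies in at least four triangles;*

(ii) *$G$ is light and $I(G)$ is heavy.*

*Proof.* (i) Apply Lemma 4 to $\{v\}$ and contract the paths, so that four neighbors of $v$ become the roots. Let $U$ be the set of the other neighbors of $v$, so $1\le|U|\le3$. Every vertex of $N(v)$ has at least four neighbors in $N(v)$. In particular, each root has a neighbor in $U$.

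If $U$ induces a connected graph, contract it to a vertex $u$. Otherwise let $u$ be a vertex of $U$ with no neighbor in $U$. In both cases $u$ is adjacent to $v$ and to all four roots.

(ii) We use induction on $|G|$. We may add edges to make $Z$ a clique. Then $f(G)>f(K_4)=-2$, so $G$ has a $(-1)$-minimal rooted minor $H$. If $H$ has a heavy lobe $Y$, then its rooted minor $H_Y$ has twins by induction. Otherwise Lemma 6 shows that (i) applies to $H$. ∎

## 5. Proof of Theorem 3

Choose a counterexample $G$ with $|G|$ minimum and, subject to that, with $e(G)$ minimum. Then $G$ is $0$-minimal, and hence sound.

The inequalities $|G|\ge4$ and $e(G)\ge4|G|-8$ force $|G|\ge7$. If $|G|$ is 7 or 8, then $G^+$ or $G$, respectively, has 8 vertices and at least 24 edges. So $|G|\ge9$. By minimality,

$$f(G_Y)\le-1\quad\text{for every lobe }Y.\tag{2}$$

Steps 1–3 deal with small separating sets, and Steps 4–5 with vertices of small degree.

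**Step 1.** *There is no partition $V(G)=A\cup T\cup B$ with $|T|\le2$, $|A|,|B|\ge4$, and no edge between $A$ and $B$.*

Suppose there is one, where $A$ contains at most two roots. The inner set $A\setminus Z$ has at least two vertices, and its neighbors lie in $(A\cap Z)\cup T$. By soundness, $|A\cap Z|=|T|=2$ and all four of these vertices are neighbors. Then $B$ contains at most two roots, and the same argument applies to it. So $A\setminus Z$ and $B\setminus Z$ are lobes, and (2) gives the contradiction
$$f(G)\le f(G[A\cup T])+f(G[B\cup T])\le-2 .$$

**Step 2.** *If $Y$ is a lobe and $G_Y$ has twins, then $N(Y)$ is independent.*

Suppose that $S=N(Y)$ contains an edge. Let $P_1,\dots,P_4$ be the paths from $Z$ to $S$ given by Lemma 4. Let $H$ be obtained from $G-Y$ by making $S$ a clique. This is a rooted minor of $G$: contract one twin into each of the two vertices of $S$ not on the given edge.

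Moreover, $H$ is sound. An inner set of $H$ that is disjoint from $S$ has the same neighbors as in $G$. An inner set $X$ that meets $S$ satisfies $S\subseteq X\cup N_H(X)$, so it has a neighbor on each $P_i$. By minimality, $f(H)\le-1$. Counting vertices and edges gives
$$0\le f(G)=f(G_Y)+f(H)+2 .$$
Together with (2), this shows that $f(G_Y)=-1$.

We now find twins on the other side of $S$. Let $F=G^+-Y$, rooted at $S$. Its inner sets have the same neighbors and incident edges in $F$ as in $G^+$. The set $I(F)$ is heavy, because
$$f(G^+-I(F))=f(G_Y)=-1<f(G^+).$$

To see that $F$ is light, suppose that $X$ is a heavy inner set of $F$ with at most three neighbors. Then $w\notin X$, since otherwise $X$ would have a neighbor on each $P_i$. As $G$ is light, $X$ meets $Z$. So $w$ is a neighbor of $X$, and $T=N_G(X)$ has at most two vertices. By (1), $|X|\ge4$. Also $|Y|\ge2$, as $G_Y$ has twins, so at least four vertices of $Y\cup S$ lie outside $X\cup T$. This contradicts Step 1. Thus $F$ is light, and it has twins by Lemma 7(ii).

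If $S$ is a clique of $G$, then $S$ and the two pairs of twins give a minor of $G^+$ with 8 vertices and $6+9+9=24$ edges, a contradiction. So there are nonadjacent vertices $s,s'\in S$. Contracting one twin of $F$ into $s$ and keeping the other shows that $(G_Y+ss')^+$ is a minor of $G^+$. But $G_Y+ss'$ is sound and has $f=0$, so it is a smaller counterexample. This proves Step 2.

By Step 2 and Lemma 7(ii), every heavy lobe has an independent neighborhood. Hence **conclusions (a), (b) and (c) of Lemma 6 hold for $G$**.

**Step 3.** *Every lobe has an independent neighborhood, and $G^+$ is 4-connected.*

A lobe $Y$ that is not heavy contains a vertex of degree at most seven. Then $G_Y$ has twins by (a), (b) and Lemma 7(i), so Step 2 applies to $Y$ as well.

Suppose that a set $T$ of at most three vertices separates $G^+$. If $w\notin T$, then a component of $G^+-T$ not containing $w$ is an inner set. It has at least three vertices by (b), contrary to soundness. If $w\in T$, then by (b) every component of $G-(T\setminus\{w\})$ has at least four vertices, contrary to Step 1.

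**Step 4.** *No inner vertex has degree six or seven.*

Suppose that an inner vertex $v$ has degree $d\in\{6,7\}$. Call a pair of nonadjacent vertices of $N(v)$ a *gap*, and let $m$ be the number of gaps. By (a), each vertex lies in at most $d-5$ gaps.

Call a component of $G^+-N[v]$ a *piece*. Neighborhoods of pieces are taken in $G^+$, and they lie in $N(v)$. Contracting a piece $C$ into one of its neighbors *fills* (makes adjacent) any chosen gap in $N(C)$, or any two gaps in $N(C)$ with a common vertex.

We first show that every piece $C\ne\{w\}$ has at least five neighbors. Otherwise it has exactly four, by Step 3. Some two of them are adjacent, since each vertex lies in at most two gaps. If $w\notin C$, then $C$ is a lobe. If $w\in C$, then $V(G^+)\setminus(C\cup N(C))$ is an inner set that contains $v$ and has neighborhood $N(C)$. This set is a lobe: $C$ contains a root, so $N(C)$ contains an inner vertex. Both cases contradict Step 3.

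Since $|G|\ge9$, there is a piece $C\ne\{w\}$. Fix one. We will use the following observation.

> $(*)$ Suppose that every five vertices of $N(v)$ contain a gap, and that some $x\in N(v)\setminus N(C)$ lies in $d-5$ gaps. Then there are a piece $D\ne C$ and a five-element set $B\subseteq N(v)$ such that every gap in $B$ lies in $N(D)$.

If there is a piece $D$ other than $C$ and $\{w\}$, let $B$ consist of five of its neighbors. Otherwise all neighbors of $x$ in $G$ lie in $N[v]$, so $x$ has degree five in $G$. Let $B=N_G[x]\setminus\{v\}$. For each gap $yy'$ in $B$, the edges $xy$ and $xy'$ each lie in at most three triangles of $G$, so $x,y,y'$ are roots by (a). Since $B$ does contain a gap, $w$ is adjacent to $x$, and so $w\notin C$. Hence $D=\{w\}$ is a piece with the required property. This proves $(*)$.

*Case $d=6$.* Here $m\le3$. Contracting $C$ to a vertex gives, together with $N[v]$, a minor with 8 vertices and $21-m+|N(C)|$ edges. So $m=3$ and $|N(C)|=5$. The gaps form a perfect matching of $N(v)$, so $(*)$ applies. Using $D$ to fill one gap raises the number of edges to 24, a contradiction.

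*Case $d=7$.* Here $N[v]$ has 8 vertices and spans $28-m$ edges. So $5\le m\le7$, and filling $m-4$ gaps gives a contradiction. Every five vertices of $N(v)$ contain at least $m-4$ gaps, since the other two vertices meet at most four. If $m=5$, then $C$ fills a gap and we are done. So let $m\in\{6,7\}$.

The piece $C$ can fill $m-5$ gaps. This is clear for $m=6$. For $m=7$, it holds because among three gaps on five vertices, two have a common vertex. If $(*)$ applies, then $B$ contains a further gap, which $D$ fills, and we are done. So $N(C)$ contains every vertex that lies in two gaps.

If $m=6$, then the at most two vertices of $N(v)\setminus N(C)$ each lie in at most one gap. So $N(C)$ contains at least four gaps. As $|N(C)|\le7$, two of them have a common vertex, and $C$ fills both.

If $m=7$, then every vertex of $N(v)$ lies in two gaps, so $N(C)=N(v)$. The gaps form either a 7-cycle, or a triangle and a disjoint 4-cycle. Choose $y,y'$ at distance three on the 7-cycle, or on different cycles. They are adjacent in $G$ and have exactly one common neighbor in $N(v)$. Contracting $C$ to a vertex gives, together with $N[v]$, a graph with 9 vertices and 28 edges in which $yy'$ lies in exactly three triangles. Contracting $yy'$ leaves 8 vertices and 24 edges, a contradiction.

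**Step 5.** *The final contradiction.*

By (b), (c) and Step 4, there are two distinct inner vertices $u,v$ of degree five. By (a), both $N[u]$ and $N[v]$ are 6-cliques. Let $k$ be the size of their intersection.

If $k=6$, then $\{u,v\}$ is a lobe whose neighborhood is a clique, contrary to Step 3.

If $k=5$, then $N[u]\cup N[v]$ has 7 vertices and spans at least 20 edges. Since $G^+$ is 4-connected, a component of the rest of $G^+$ has at least four neighbors in this set. Contracting it gives a minor with 8 vertices and at least 24 edges.

If $k\le4$, then Menger's theorem gives $4-k$ disjoint paths between the two cliques in $G^+-(N[u]\cap N[v])$, each meeting the cliques only in its ends. Contracting each path to a vertex gives two 6-cliques with exactly four common vertices. Their union has 8 vertices and $15+15-6=24$ edges.

Each case is a contradiction. This proves Theorem 3, and with it Theorems 2 and 1. ∎
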